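\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\G}{{\mathbb G}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sU}{{\mathcal U}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\sZ}{{\mathcal Z}}
\newcommand{\ku}{\mathrm{ku}}
\newcommand{\Van}{\operatorname{Van}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tors}{\mathrm{tors}}
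\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}

\begin{document}
\title{Generic connective $K$-theory and ordinary coniveau}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth projective complex variety and $p$ a prime. Let $C^i_p(X)$ be the image of $H^i(X;\Q_p/\Z_p)$ at the generic point of $X$, and let $J_p(X)$ be the corresponding image of the connective $K$-group $\ku^4(X;\Q_p/\Z_p)$. These are stable birational invariants. Ershov showed that the groups $C^i_p(X)$ determine $J_p(X)$ when $p\ge\dim X$, and left open whether they always do. We show that this fails at every prime. In each dimension $n\ge\max(9,2p+3)$ we construct varieties $X$ and $X'$ with $C^i_\ell(X)\cong C^i_\ell(X')$ for all $i$ and all primes $\ell$, such that $J_p(X)=0$ while $J_p(X')$ is a finite group of arbitrarily large order.
\end{abstract}

\maketitle
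\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
Let $X$ be a smooth projective variety over $\C$. Each cohomology theory on topological spaces has a {\em generic image} on $X$, namely the cohomology of $X(\C)$ modulo the classes that vanish on some non-empty Zariski open subset. We compare two such images, both with coefficients in $D_p:=\Q_p/\Z_p$ for a prime $p$. Ordinary cohomology gives the coniveau quotients
\[
C^i_p(X):=H^i(X;D_p)/N^1H^i(X;D_p),
\]
which include the $p$-primary Brauer group $C^2_p(X)$. Connective complex $K$-theory gives
\[
J_p(X):=\ku^4(X;D_p)/N^1\ku^4(X;D_p).
\]

The group $J_p$ is studied by Ershov \cite{Ershov} as a higher analog of the Brauer group. He proves that it is a stable birational invariant and constructs unirational varieties on which it is non-zero. He also shows that
\[
J_p(X)\cong\bigoplus_{j\ge2}C^{2j}_p(X)
\]
if $\dim X\le4$ or if $p\ge\dim X$ \cite[theorem 1.1]{Ershov}. In that range $J_p$ is therefore determined by ordinary cohomology. Following this theorem, he leaves open whether the abstract group $J_p$ can distinguish two varieties that have the same ordinary generic groups; see also \cite[\S15]{Ershov}.

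We show that it can, at every prime (theorem~\ref{thm:main} and corollary~\ref{cor:main}). For each $n\ge\max(9,2p+3)$ there are smooth projective varieties $X$ and $X'$ of dimension $n$, with isomorphic fundamental groups, such that
\[
C^i_\ell(X)\cong C^i_\ell(X')\ \text{ for all $i$ and $\ell$},\qquad
J_p(X)=0,\qquad J_p(X')\cong(\Z/p)^{4g}.
\]
Here $g$ is the genus of any smooth plane curve of degree at least three. By Ershov's theorem such examples must have dimension greater than $p$, so the bound has the right order of growth. We do not determine the least possible dimension, and our examples are not rationally connected.

The varieties $X$ and $X'$ are very general hypersurfaces in two different ambient varieties. Each ambient variety carries a Brauer class of order $p$. For the first it comes from a classifying space, and the Milnor operation $Q_1$ prevents it from lifting to $\ku$. For the second it comes from a surface, and lifts for reasons of dimension. This use of $Q_1$ on approximations of classifying spaces is due to Atiyah and Hirzebruch \cite{AH}. Projective approximations for reductive groups were constructed by Ekedahl \cite{Ekedahl}, and were used with the same obstruction by Antieau \cite{Antieau}.

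Most of the work goes into computing all the ordinary groups, including the one in the middle degree, and making them agree. We isolate what is needed in the notion of a {\em detecting pair} (definition~\ref{def:detect}), and compute the coniveau quotients of suitable very general hypersurfaces attached to such a pair (theorem~\ref{thm:sections}). The input is that a vanishing torus can be moved off any divisor. For curves this is a form of Gabber's specialization argument \cite[appendix]{CT1}, as developed by Colliot-Th\'el\`ene \cite{CT2}. The idea of spreading one non-vanishing statement for coniveau with finite coefficients by monodromy goes back to Bloch and Esnault \cite{BE}.

In \S\ref{sec:Generic} we collect standard facts about generic images and their behavior in families. Vanishing tori are treated in \S\ref{sec:Tori} and very general hypersurfaces in \S\ref{sec:Sections}. In \S\ref{sec:Trunc} we reduce the study of $J_p$ on a hypersurface to that of a Postnikov truncation of $\ku$ on the ambient variety. The two ambient varieties are built in \S\ref{sec:Ambient}, and \S\ref{sec:Comp} contains the proof of the main theorem.

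\medskip
\noindent{\em Notation and conventions}. Varieties are irreducible and defined over $\C$, and their homology and cohomology are those of the space of complex points. Homology has integer coefficients. A {\em very general} point of a variety is one outside a suitable countable union of proper closed subvarieties. A map of connected spaces is {\em $n$-connected} if it is bijective on $\pi_i$ for $i<n$ and surjective on $\pi_n$. We use additive notation for line bundles.

For a spectrum $\sE$ we write $(\sE;D_p)$ for the cofiber of $\sE\to\sE[1/p]$, and $\sE^*(-;D_p)$ for the associated cohomology theory. We often use that a smooth affine variety of dimension $n$ has the homotopy type of a finite complex of dimension at most $n$.

\section{Generic images}\label{sec:Generic}
\begin{definition}
Let $X$ be a smooth variety and $\sE$ a spectrum. We let $N^1\sE^i(X)\subset\sE^i(X)$ be the subgroup of classes that vanish on a non-empty Zariski open subset. We set
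\[
C^i(X):=H^i(X;\Q/\Z)/N^1H^i(X;\Q/\Z)=\bigoplus_\ell C^i_\ell(X).
\]
\end{definition}

We write $N^1$ alone when the group is clear from the context.

\begin{lem}\label{lem:basic}
Let $X$ be a smooth projective variety.\\
1. Each morphism $W\to X$ from a smooth variety induces a map $C^*(X)\to C^*(W)$.\\
2. This map is bijective if $W$ is $X\times\P^n$, or the blow-up of $X$ along a smooth center.\\
3. $C^i(X)=0$ for $i>\dim X$. Moreover $N^1H^i(X;\Q/\Z)$ is zero for $i\le1$, and is the image of $\NS(X)\otimes\Q$ for $i=2$.
\end{lem}

\begin{proof}
By Bloch--Ogus \cite{BO}, a class in $N^1$ vanishes on a Zariski neighborhood of each point of $X$. This gives (1). In (2), surjectivity follows from the K\"unneth and blow-up formulas. Injectivity holds because the morphism has a section or is birational. The first assertion of (3) follows by restricting to an affine open subset. The others follow from Poincar\'e duality: cohomology with supports in a divisor vanishes in degrees $\le1$, and in degree two consists of combinations of the classes of its components.
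\end{proof}

\begin{lem}\label{lem:family}
Let $\sX\to B$ be a smooth projective morphism with connected fibers to a smooth variety, and let $b\in B$ be very general.\\
1. For each divisor $Z\subset X_b$ there are a variety $T$, a dominant morphism $T\to B$, a point $a\in T$ over $b$, and a flat family of divisors $\sZ\subset\sX\times_BT$ with fiber $Z$ at $a$, such that the pair $(\sX\times_BT,\sZ)$ is topologically locally trivial over $T$.\\
2. Parallel transport along any path from $b$ to any point $b'\in B$ carries the group $N^1H^*(X_b;\Q/\Z)$ into $N^1H^*(X_{b'};\Q/\Z)$.
\end{lem}

\begin{proof}
By generic topological triviality \cite[corollaire 5.1]{Verdier}, the relative Hilbert scheme of divisors is a countable union of locally closed subvarieties $T_\alpha$ over each of which the universal pair is topologically locally trivial. For each $\alpha$ there is also a dense Zariski open $B_\alpha\subset B$ over which $T_\alpha\to B$ is a topological fiber bundle, with empty fiber if $T_\alpha$ is not dominant. Take $b\in\bigcap_\alpha B_\alpha$. Then (1) holds.

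For (2), suppose that $v$ vanishes off a divisor $Z$, given by a point of $T_\alpha$. After a homotopy we may assume that the path lies in $B_\alpha$, except perhaps for its end point. Lift the part before the end point to $T_\alpha$. Along the lift, the transported class vanishes off the corresponding divisor. The components of the Hilbert scheme are proper over $B$, so a sequence of these divisors converges to a proper closed subscheme $Z'\subset X_{b'}$. A local trivialization of $\sX\to B$ near $b'$ carries any given compact subset of $X_{b'}\setminus Z'$ into the complement of the divisors far out in this sequence. Thus the transported class vanishes on each compact subset of $X_{b'}\setminus Z'$. As this variety deformation retracts onto a compact subcomplex, the class vanishes on it.
\end{proof}

In particular, transport between two very general points identifies the groups $N^1$, and at a very general point $N^1$ is stable under monodromy.

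\section{Vanishing tori}\label{sec:Tori}
Let $Y$ be a smooth projective variety of dimension $d+1\ge2$, and let $X\subset Y$ be a smooth member of a very ample linear system $|L|$. We set
\[
\Van(X):=\ker\bigl(H_d(X)\to H_d(Y)\bigr).
\]
We use the following results of Lefschetz.

\begin{thm}[{see \cite{Lamotke}, \cite[chapters 1--3]{Voisin}}]\label{thm:Lefschetz}
The inclusion $X\to Y$ is $d$-connected. The group $\Van(X)$ is generated by the vanishing cycles of a Lefschetz pencil, and these are conjugate up to sign under the monodromy of $|L|$. The local monodromy attached to a vanishing cycle $\delta$ is $\gamma\mapsto\gamma\pm(\gamma\cdot\delta)\delta$. The intersection form is non-degenerate on $\Van(X)\otimes\Q$.
\end{thm}

\begin{definition}
A very ample line bundle $L$ on $Y$ is {\em large} if $L=(d+2)H+H'$, where the sections of $H$ define a generically finite rational map and $H'$ has a non-zero section.
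\end{definition}

\begin{prop}\label{prop:torus}
Suppose that $L$ is large, and fix a smooth projective variety $M$. Let $X\in|L|$ be very general. Then for all $v\in N^1H^n(X\times M;\Q/\Z)$ and all $\gamma\in\Van(X)$, the slant product $v/\gamma$ lies in $N^1H^{n-d}(M;\Q/\Z)$.
\end{prop}

\begin{proof}
Let $\sM\subset H_d(X)$ be the subgroup of those $\gamma$ such that $v/\gamma\in N^1$ for all $v\in N^1$. By lemma~\ref{lem:family}(2), applied to the family of the varieties $X\times M$, the subgroup $\sM$ is stable under monodromy, and it suffices to treat one very general $X$.

We will find classes $\tau\in\sM$ and $\sigma\in\Van(X)$ with $\tau\cdot\sigma=\pm1$. Granting this, theorem~\ref{thm:Lefschetz} gives $(\tau\cdot\delta)\delta\in\sM$ for each vanishing cycle $\delta$, and then $(\tau\cdot\delta)\delta'\in\sM$ for any two vanishing cycles $\delta,\delta'$. The integers $\tau\cdot\delta$ generate the unit ideal, since $\sigma$ is an integral combination of vanishing cycles. Hence $\Van(X)\subset\sM$.

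\smallskip
{\em Construction of $\tau$ and $\sigma$.} Let $q$ be a non-zero section of $H'$. Near a general point $o\in Y$ there are sections $l,l_1,\ldots,l_{d+1}$ of $H$ such that the functions $x_i:=l_i/l$ are local coordinates vanishing at $o$. After rescaling the $l_i$, these functions identify a neighborhood $\Omega$ of $o$, on which $ql$ does not vanish, with the ball of radius two in $\C^{d+1}$. Set $l_0:=l-l_1-\cdots-l_{d+1}$, $x_0:=l_0/l$ and $f_0:=ql^{d+2}$. For $f\in H^0(Y,L)$ near $f_0$, consider the pencil
\[
X_t:=\{q\,l_0l_1\cdots l_{d+1}=tf\}.
\]
The functions $y_1:=x_0x_1f_0/f$ and $y_i:=x_i$ for $i\ge2$ are coordinates near $o$. In these coordinates, $X_t$ is given by $y_1\cdots y_{d+1}=t$.

Fix positive real numbers $w_1,\ldots,w_{d+1}$ that are linearly independent over $\Q$ and have sum one. For $t_0>0$ small enough and $0<|t|\le t_0$ we have the real $d$-torus
\[
\tau_t:=\{y_1\cdots y_{d+1}=t,\ |y_i|=|t|^{w_i}\}\subset X_t.
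\]
These tori form a trivial family over the punctured disk.

Suppose first that $f=f_0$. Then $X_{t_0}\cap\Omega$ is given by $x_0x_1\cdots x_{d+1}=t_0$. Its points with all $x_i$ real and positive form a level set of the strictly concave function $\sum\log x_i$ on the open simplex. For small $t_0$ this is a smooth $d$-sphere $\sigma$. Near $o$ it is the locus in $X_{t_0}$ where all $y_i$ are positive, so it meets $\tau_{t_0}$ transversally in the single point $y_i=t_0^{w_i}$.

The hypersurface $X_{t_0}$ is smooth along the compact set $\sigma\cup\tau_{t_0}$. This configuration therefore persists under small changes of $f$ and $t_0$. We make such changes so that $X:=X_{t_0}$ is very general both in $|L|$ and in the pencil. The sphere $\sigma$ lies in the ball $\Omega$, so its class is in $\Van(X)$. We set $\tau:=[\tau_{t_0}]$. Then $\tau\cdot\sigma=\pm1$.

\smallskip
{\em The class $\tau$ is in $\sM$.} Suppose that $v$ vanishes off a divisor $Z\subset X\times M$. Apply lemma~\ref{lem:family}(1) to the smooth members of the pencil, multiplied by $M$. Replacing $T$ by the normalization of a suitable curve through $a$, we may assume that $T$ is a smooth curve. Let $\bar T\to\P^1$ be its completion.

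Choose a path in the disk $|t|\le t_0$ from $t_0$ to $0$ whose interior avoids $0$ and the image of $\bar T\setminus T$, and lift it to $\bar T$ starting at $a$. The lift ends at a point with a local parameter $s$ such that $t=s^k$ for some $k\ge1$. Along the lift, the transported class $v_s$ vanishes off the fiber $Z_s$ of $\sZ$, and $v_s/[\tau_t]=v/\tau$.

Let $\bar\sX\subset Y\times\bar T$ be the pull-back of the pencil. The closure of $\sZ$ is nowhere dense in $\bar\sX\times M$. It therefore lies in the zero locus of a section of $H_1\boxtimes H_2$ that does not vanish identically on any component, for suitable very ample line bundles $H_1$ on $\bar\sX$ and $H_2$ on $M$. Trivializing $H_1$, we regard this section as a non-zero holomorphic function on the germ $\{y_1\cdots y_{d+1}=s^k\}$ with values in $H^0(M,H_2)$. It has a convergent expansion
\[
\Phi=\sum_I\sum_{j=0}^{k-1}c_{I,j}\,y^Is^j,\qquad c_{I,j}\in H^0(M,H_2).
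\]

On $\tau_t$ we have $|y^Is^j|=|t|^{\lambda(I,j)}$, where $\lambda(I,j):=\sum_i(I_i+j/k)w_i$. By the choice of the $w_i$ these exponents are pairwise distinct, and only finitely many lie below any given bound. Let $c$ be the non-zero coefficient with the least exponent. Dividing $\Phi$ by the corresponding monomial gives a function that tends to $c$, uniformly on $\tau_t$, as $s\to0$.

Thus for each compact subset $P$ of $M\setminus\{c=0\}$, the set $\tau_t\times P$ misses $Z_s$ when $s$ is small. So $v/\tau$ vanishes on $P$. It follows that $v/\tau$ vanishes on $M\setminus\{c=0\}$, as required.
\end{proof}

\begin{cor}\label{cor:curve}
Let $M$ be a smooth projective variety and $E$ a very general plane curve of a given degree $e\ge3$. Then the external product gives an isomorphism
\[
C^n(M)\oplus\bigl(C^{n-1}(M)\otimes H^1(E;\Z)\bigr)\cong C^n(M\times E).
\]
\end{cor}

\begin{proof}
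The map is surjective by the K\"unneth formula, since $H^2(E;\Z)$ is supported at a point. Suppose that $v_0+v_1$ is in $N^1$, with $v_0\in H^n(M;\Q/\Z)$ and $v_1\in H^{n-1}(M;\Q/\Z)\otimes H^1(E;\Z)$. Restriction to $M\times\{\mathrm{pt}\}$ shows that $v_0\in N^1$, by lemma~\ref{lem:basic}(1). The line bundle $\sO_{\P^2}(e)$ is large and $\Van(E)=H_1(E)$. So proposition~\ref{prop:torus} shows that $v_1\in N^1\otimes H^1(E;\Z)$.
\end{proof}

\section{Very general hypersurfaces}\label{sec:Sections}
\begin{definition}\label{def:detect}
Let $d\ge1$. A {\em detecting pair of level $d$} consists of a smooth projective variety $Y$ of dimension $d+1$ and a smooth closed subvariety $W$ with $2\dim W\le d$, such that $C^i(Y)\to C^i(W)$ is injective for all $i\le d$.
\end{definition}

For such a pair $C^d(Y)=0$, by lemma~\ref{lem:basic}(3). Blowing up points outside $W$ gives another detecting pair, by lemma~\ref{lem:basic}(2).

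We will use the following form of Bertini's theorem. Let $W$ be a smooth closed subvariety of a smooth projective variety $Y$ with $2\dim W<\dim Y$, and suppose that $\sI_W\otimes L$ is globally generated. Then a general section of $\sI_W\otimes L$ has smooth zero scheme. Away from $W$ this is the usual statement. Along $W$ it holds because a general section of a globally generated vector bundle of rank greater than $\dim W$ vanishes nowhere.

\begin{prop}\label{prop:sections}
Let $(Y,W)$ be a detecting pair of level $d$, and let $L$ be a large line bundle on $Y$ such that $\sI_W\otimes L$ is globally generated. Let $X\in|L|$ be very general. Then $C^i(Y)\to C^i(X)$ is bijective for $i<d$, and
\[
C^d(X)\cong\Hom(\Van(X),\Q/\Z).
\]
\end{prop}

\begin{proof}
For $i<d$ the map is surjective by theorem~\ref{thm:Lefschetz}. Suppose that $v\in H^i(Y;\Q/\Z)$ restricts to a class in $N^1$ on $X$. Let $X_0\in|L|$ be a smooth member containing $W$. The restriction of $v$ to $X_0$ is in $N^1$ by lemma~\ref{lem:family}(2), and so is its restriction to $W$ by lemma~\ref{lem:basic}(1). Hence $v$ is zero in $C^i(Y)$.

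Since $\Q/\Z$ is injective and $H_d(X)\to H_d(Y)$ is surjective, we have an exact sequence
\[
H^d(Y;\Q/\Z)\to H^d(X;\Q/\Z)\to\Hom(\Van(X),\Q/\Z)\to0.
\]
The image of the first map is contained in $N^1$, because $C^d(Y)=0$. Conversely, the second map kills $N^1$, by proposition~\ref{prop:torus} with $M$ a point.
\end{proof}

By imposing nodes we can prescribe the size of the middle group.

\begin{thm}\label{thm:sections}
Let $(Y,W)$ be a detecting pair of odd level $d\ge3$. For each sufficiently large even integer $r$ there are a blow-up $\tilde Y$ of $Y$ in finitely many points and a very ample line bundle $L$ on $\tilde Y$ with the following property. For very general $X\in|L|$, the map $C^i(Y)\to C^i(X)$ is bijective for $i<d$, and
\[
C^d(X)\cong(\Q/\Z)^r\oplus H^d(Y;\Z)_\tors.
\]
\end{thm}

\begin{proof}
Choose a very ample $H$ on $Y$ such that $\sI_W\otimes H$ is globally generated and $c_1(H)$ is divisible by the exponent of $H^d(Y;\Z)_\tors$. For a smooth very ample divisor $X\subset Y$, theorem~\ref{thm:Lefschetz} and Poincar\'e duality give
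\begin{equation}\label{eqn:rank}
\rk\Van(X)=2\sum_{i<d}(-1)^ib_i(Y)-b_d(Y)-\chi(X).
\end{equation}
This rank is even, since the intersection form is alternating and non-degenerate. For $X\in|eH|$ we have $\chi(X)=\int_YeH(1+eH)^{-1}c(T_Y)$. So the rank is then a polynomial $\nu(e)$ of degree $d+1$ with positive leading coefficient.

Given a large even $r$, let $e$ be the least positive integer with $\nu(e)\ge r$. Set $k:=(\nu(e)-r)/2$ and $m:=\lceil k^{1/(d+1)}\rceil$. As $r\to\infty$ we have $k=O(e^d)$, and hence $m=o(e)$.

Embed $Y$ in a projective space by $H$, and choose $d+1$ affine linear functions that are coordinates on a small ball in $Y\setminus W$. In this ball choose a set $\Sigma$ of $k$ points on which each coordinate takes at most $m$ values. Set $\rho:=(d+1)m$. By Lagrange interpolation, $\Sigma$ imposes independent conditions on forms of degree $\rho-1$. Its ideal sheaf in the projective space is therefore $\rho$-regular, so $\sI_\Sigma(\rho)$ is globally generated.

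Let $\tilde Y$ be the blow-up of $\Sigma$, with exceptional divisor $F$. Then $(\rho+1)H-F$ is very ample. For $r$ large we have $e-d-2\ge2\rho+2$, so that $(e-d-2)H-2F$ is very ample. Consequently
\[
L:=eH-2F
\]
is large, and $\sI_W\otimes L$ is globally generated. We may thus apply proposition~\ref{prop:sections} to $(\tilde Y,W)$. It remains to compute $\Van(X)$ for a general $X\in|L|$.

Such an $X$ meets each component of $F$ in a smooth quadric of even dimension $d-1$, which has Euler characteristic $d+1$. The image of $X$ in $Y$ is a member of $|eH|$ with $k$ ordinary double points, whose Milnor fibers have Euler characteristic zero. Hence $\chi(X)$ exceeds the Euler characteristic of a smooth member of $|eH|$ by $k(d+1)$. Blowing up $\Sigma$ adds $k$ to each of $b_2,b_4,\ldots,b_{d-1}$ and does not change the odd Betti numbers. Applying \eqref{eqn:rank} to $\tilde Y$ gives
\[
\rk\Van(X)=\nu(e)+k(d-1)-k(d+1)=r.
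\]

Finally, Poincar\'e duality, the universal coefficient theorem and the isomorphism $H_{d-1}(X)\cong H_{d-1}(\tilde Y)$ give
\[
H_d(X)_\tors\cong H^d(X;\Z)_\tors\cong H^d(\tilde Y;\Z)_\tors\cong H^d(Y;\Z)_\tors.
\]
Under these identifications, the map to $H_d(\tilde Y)\cong H^{d+2}(\tilde Y;\Z)$ is multiplication by $c_1(L)$. It is zero: $c_1(H)$ kills these torsion classes, and $[F]$ kills all classes of positive degree pulled back from $Y$. Thus $\Van(X)\cong\Z^r\oplus H^d(Y;\Z)_\tors$.
\end{proof}

\section{Truncated connective $K$-theory}\label{sec:Trunc}
From now on we fix a prime $p$ and an odd integer $d\ge\max(9,2p+3)$. Let $h$ be the spectrum
\[
h:=(\tau_{\le d-5}\ku;D_p).
\]
Its non-zero homotopy groups are copies of $D_p$ in the degrees $0,2,\ldots,d-5$. We have the truncation maps $(\ku;D_p)\to h\to HD_p$. The image of a class in ordinary cohomology will be called its {\em leading term}.

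The Atiyah--Hirzebruch spectral sequence gives the following three facts.
\begin{enumerate}
\item[i)] On a complex of dimension at most four, the leading term map $h^4(-)\to H^4(-;D_p)$ is bijective.
\item[ii)] On a complex of dimension at most $d$, the map $\ku^4(-;D_p)\to h^4(-)$ is injective. Indeed, the fiber of $(\ku;D_p)\to h$ has homotopy only in degrees $\ge d-3$.
\item[iii)] A $d$-connected map induces a surjection on $h^4$. Indeed, the relative group $h^5$ is built from relative ordinary cohomology groups of degree at most $d$.
\end{enumerate}

\begin{lem}\label{lem:extend}
Let $Y$ be a smooth projective variety of dimension $d+1$, and let $\tilde Y$ be the blow-up of a finite set $\Sigma\subset Y$, with exceptional divisor $F$. Let $X$ be a very general member of a very ample linear system on $\tilde Y$, and take $v\in\ku^4(X;D_p)$.\\
1. There is a class $w\in h^4(Y)$ such that $v$ and $w$ have the same image in $h^4(X\setminus F)$.\\
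2. If this $w$ is in $N^1h^4(Y)$, then $v$ is zero in $J_p(X)$.
\end{lem}

\begin{proof}
By (iii), the image of $v$ in $h^4(X)$ extends to $\tilde Y$. The restriction of this extension to $Y\setminus\Sigma$ extends to $Y$, because $h^5(Y,Y\setminus\Sigma)$ is a sum of copies of $\pi_{2d-3}h=0$. This proves (1).

The group $h^4(Y)$ is countable. For each element of $N^1h^4(Y)$, choose a non-empty Zariski open subset on which it vanishes. Since $X$ is very general, $X\setminus F$ meets all of these subsets. So in (2), the image of $v$ in $h^4$ vanishes on a non-empty affine open subset of $X$. Now apply (ii).
\end{proof}

We also need the obstruction of Atiyah and Hirzebruch in the following form.

\begin{lem}\label{lem:obstruction}
Let $\Gamma=(\Z/p)^2$. Then each class in $h^2(B\Gamma)$ has leading term zero.
\end{lem}

\begin{proof}
Let $x,y$ be a basis of $H^1(B\Gamma;\Z/p)$. The group $H^2(B\Gamma;D_p)=\Hom(\Lambda^2\Gamma,D_p)$ is cyclic of order $p$, generated by the image of $xy$. Suppose that this generator lifts to $h$. Applying the connecting map $h\to\Sigma\tau_{\le d-5}\ku$, we see that the integral Bockstein of $xy$ lifts to $\tau_{\le d-5}\ku$.

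The Milnor operation $Q_1$, of degree $2p-1$, kills the generator of $H^0(\ku;\Z/p)$ \cite[part III, \S16]{Adams}. As $d-5\ge2p-2$, the map $\ku\to\tau_{\le d-5}\ku$ is injective on $H^{2p-1}(-;\Z/p)$, so the same relation holds for the truncation. It follows that $Q_1Q_0(xy)=0$. But with $s:=Q_0x$ and $t:=Q_0y$ we have
\[
Q_1Q_0(xy)=\pm(s^pt-st^p),
\]
and this is non-zero because $s$ and $t$ are algebraically independent.
\end{proof}

\section{Two ambient varieties}\label{sec:Ambient}
We let $R^*$ be the graded group with
\[
R^0=\Q/\Z,\qquad R^1=R^2=\Z/p,
\]
and $R^i=0$ otherwise.

\subsection{A classifying space and two surfaces}
Let $G\subset\PGL_p$ be the subgroup generated by the diagonal torus and a cyclic permutation matrix of order $p$. Let $\Gamma\cong(\Z/p)^2$ be the subgroup generated by this permutation matrix and $\operatorname{diag}(1,\zeta,\ldots,\zeta^{p-1})$, where $\zeta$ is a primitive $p$th root of unity. The covering of $\G_m^2$ given by $p$th powers is a $\Gamma$-torsor. Together with the trivial line bundle, it defines a map
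\[
\phi:\G_m^2\to B\Gamma\to BG\times B\G_m.
\]

\begin{lem}\label{lem:BG}
1. Let $V$ be a smooth variety with a $G\times\G_m$-torsor. On some non-empty Zariski open subset of $V$, the classifying map factors through $\phi$ up to homotopy.\\
2. The image of $\phi^*$ on cohomology with coefficients in $\Q/\Z$ is isomorphic to $R^*$.\\
3. $H^2(BG;\Q)=0$. The torsion subgroup of $H^*(BG;\Z)$ is killed by $p$, and is non-zero in degrees two and three.
\end{lem}

\begin{proof}
The group $G$ is the automorphism group of the triple formed by the algebra $M_p(\C)$, its diagonal subalgebra and the cyclic shift on that subalgebra. A $G$-torsor over $\C(V)$ is thus a central simple algebra of degree $p$ with a maximal \'etale subalgebra that is Galois with group $\Z/p$. By Kummer theory and the Skolem--Noether theorem, the algebra has generators $i,j$ with $i^p=a$, $j^p=b$ and $ji=\zeta ij$. Here $a,b\in\C(V)^\times$, the subalgebra is generated by $i$, and conjugation by $j$ gives the Galois action. This reduces the structure group to $\Gamma$, and each $\Gamma$-torsor over $\C(V)$ is pulled back from $\G_m^2$. Spreading out gives (1).

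For (2), we have $H^1(BG\times B\G_m;\Q/\Z)=\Z/p$, and $\phi^*$ is injective on this group since $\phi$ is surjective on $\pi_1$. In degree two, $\phi^*$ factors through $H^2(B\Gamma;\Q/\Z)=\Z/p$, which injects into $H^2(\G_m^2;\Q/\Z)$. The class $u$ of the central extension $\SL_p\to\PGL_p$ restricts to a generator of $H^2(B\Gamma;\Q/\Z)$, because lifts of the two generators of $\Gamma$ do not commute. This proves (2).

For (3), the classifying space of the diagonal torus is a cyclic cover of $BG$ of degree $p$ with torsion-free cohomology, and the torus has no non-trivial character fixed by the cyclic shift. The transfer gives the first two assertions. The Bocksteins of a non-trivial character of $\pi_0G$ and of $u$ are torsion classes of degrees two and three, and they are non-zero on $B\Gamma$.
\end{proof}

The next lemma is a case of the construction in \cite{Ekedahl}. We include the argument.

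\begin{lem}\label{lem:approx}
There is a smooth projective variety $V$ of dimension $d+2$, with a $G\times\G_m$-torsor whose classifying map $V\to BG\times B\G_m$ is $(d+2)$-connected.
\end{lem}

\begin{proof}
Let $G$ act on $P:=\P(M_p(\C)^{2N})$ by conjugation. Let $O\subset P$ be the open set of tuples that generate the algebra $M_p(\C)$ and contain a matrix of non-zero trace. The group $G$ acts freely on $O$. The points of $O$ are stable by the Hilbert--Mumford criterion, since such a tuple has no non-trivial invariant subspace. So $O\to O/G$ is a torsor, and $O/G$ is a smooth open subset of the projective quotient $P/\!/G$.

If a tuple is not in $O$, then each of its $N$ consecutive pairs fails the open condition defining $O$. Thus $P\setminus O$ has codimension at least $N$, and the complement of $O/G$ in $P/\!/G$ has codimension at least $N-\dim G$. For $N$ large the punctured cone over $O$ is highly connected, and hence so is the map $O/G\to BG\times B\G_m$. A general linear section $V$ of $P/\!/G$ of dimension $d+2$ is then contained in $O/G$ and is smooth. By the Lefschetz theorem for general linear sections of a smooth quasi-projective variety \cite[part II, \S1.1]{GM}, the inclusion $V\to O/G$ is $(d+2)$-connected.
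\end{proof}

Fix such a $V$. A smooth three-dimensional linear section of $V$ has $b_2=1$, by lemma~\ref{lem:BG}(3). Let $S$ be a very general hypersurface of large degree in this threefold. Then $S\to BG\times B\G_m$ is $2$-connected, and $S$ has Picard number one by the Noether--Lefschetz theorem \cite[chapter 3]{Voisin}.

\begin{lem}\label{lem:surface}
A class $v\in H^j(BG\times B\G_m;\Q/\Z)$ is zero in $C^j(S)$ if and only if $\phi^*v=0$.
\end{lem}

\begin{proof}
The ``if'' part follows from lemma~\ref{lem:BG}(1). The converse is trivial for $j>2$. For $j\le2$, restriction to $H^j(S;\Q/\Z)$ is injective, and we use lemma~\ref{lem:basic}(3). If $v$ is zero in $C^j(S)$, then $v=0$ for $j\le1$, and $v$ comes from $H^2(B\G_m;\Q)$ for $j=2$. In both cases $\phi^*v=0$.
\end{proof}

For the second surface, let $S'$ be a smooth projective surface with $p_g=q=0$ and $\pi_1(S')\cong\Z/p$. One obtains such a surface from a general rational elliptic surface by two logarithmic transformations of multiplicity $p$ \cite{Dolgachev}. The torsion in $H^*(S';\Z)$ consists of one copy of $\Z/p$ in each of the degrees two and three. Since $\NS(S')=H^2(S';\Z)$, lemma~\ref{lem:basic}(3) gives
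\[
C^*(S')\cong R^*.
\]

Fix an integer $e\ge3$ and set $g:=(e-1)(e-2)/2$. Choose a very general plane cubic $E_1$, and then a very general plane curve $E_2$ of degree $e$. Let $E_i^\circ$ be the complement of a point in $E_i$, and set
\[
\Pi:=E_1\times E_2,\qquad \Lambda^*:=H^*(E_1^\circ\times E_2^\circ;\Z),\qquad m_0:=\rk H^*(\Pi;\Z).
\]
The graded group $\Lambda^*$ is a free quotient of $H^*(\Pi;\Z)$, concentrated in degrees $0,1,2$, and $\Lambda^2$ has rank $4g$. Two applications of corollary~\ref{cor:curve} for each surface give
\begin{equation}\label{eqn:Kunneth}
C^*(S\times\Pi)\cong C^*(S)\otimes\Lambda^*,\qquad C^*(S'\times\Pi)\cong R^*\otimes\Lambda^*.
\end{equation}

\subsection{The detecting pairs}
\begin{prop}\label{prop:Y}
There is a detecting pair $(Y,W)$ of level $d$ with the following properties.\\
1. $C^i(Y)\cong(R^*\otimes\Lambda^*)^i$ for $i\le d$, and $\pi_1(Y)\cong\Z/p\times\pi_1(\Pi)$.\\
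2. $H^d(Y;\Z)_\tors\cong(\Z/p)^m$ for some $m\ge m_0$.\\
3. $N^1h^4(Y)=h^4(Y)$.
\end{prop}

\begin{proof}
Let $W:=S\times\Pi\subset V\times\Pi$. Since $2\dim W=8\le d$, the form of Bertini's theorem recalled in \S\ref{sec:Sections} allows us to cut $V\times\Pi$ by successive smooth very ample divisors containing $W$, until we reach a variety $Y$ of dimension $d+1$. The map
\[
Y\to\sU:=BG\times B\G_m\times\Pi
\]
is $(d+1)$-connected. This determines $\pi_1(Y)$, and identifies the cohomology of $Y$ with that of $\sU$ in degrees $\le d$.

Let $K:=\G_m^2\times E_1^\circ\times E_2^\circ$, mapping to $\sU$ by $\phi$ and the inclusions. By lemma~\ref{lem:BG}(1), there is a non-empty Zariski open $Y^\circ\subset Y$ such that $Y^\circ\to\sU$ factors through $K$ up to homotopy. So a class in $H^*(\sU;\Q/\Z)$ that vanishes on $K$ is zero in $C^*(Y)$, and hence in $C^*(W)$. Conversely, a class that is zero in $C^*(W)$ vanishes on $K$, by \eqref{eqn:Kunneth} and lemma~\ref{lem:surface}. Thus $(Y,W)$ is a detecting pair, and for $i\le d$ the group $C^i(Y)$ is isomorphic to the image of $H^i(\sU;\Q/\Z)$ in $H^i(K;\Q/\Z)$. Lemma~\ref{lem:BG}(2) now gives (1).

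By lemma~\ref{lem:BG}(3) and the K\"unneth formula, the torsion in $H^d(\sU;\Z)$ is killed by $p$. For each $c$ with $0\le c\le4$, one of $d-c-2$ and $d-c-3$ is even and non-negative. The torsion of $H^2(BG;\Z)$ or of $H^3(BG;\Z)$ therefore contributes a copy of $H^c(\Pi;\Z)/p$. This proves (2).

For (3), a class in $h^4(Y)$ extends to a class $w\in h^4(\sU)$ by \S\ref{sec:Trunc}(iii). Let $w_0$ be the leading term of $w$, and let $c_i:S^1\to E_i^\circ$ be loops. Pull $w$ back to $B\Gamma\times S^1\times S^1$. The stable splitting of $S^1\times S^1$ gives a component in $h^2(B\Gamma)$ whose leading term is, up to sign, the restriction of $w_0/(c_1\times c_2)$ to $B\Gamma$. This is zero by lemma~\ref{lem:obstruction}.

The group $H_4(K)$ is generated by the products of the generator of $H_2(\G_m^2)$ with classes $c_1\times c_2$, and $\phi$ factors through $B\Gamma$. Hence $w_0$ vanishes on $K$. By \S\ref{sec:Trunc}(i), $w$ vanishes on $K$ as well, and therefore on $Y^\circ$.
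\end{proof}

\begin{prop}\label{prop:Yprime}
For each $m\ge m_0$ there is a detecting pair $(Y',W')$ of level $d$ with the following properties.\\
1. $C^*(Y')\cong R^*\otimes\Lambda^*$, and $\pi_1(Y')\cong\Z/p\times\pi_1(\Pi)$.\\
2. $H^d(Y';\Z)_\tors\cong(\Z/p)^m$.\\
3. A class in $h^4(Y')$ whose leading term is in $N^1$ is itself in $N^1$.\\
4. The leading term map $\ku^4(Y';D_p)\to C^4_p(Y')$ is surjective.
\end{prop}

\begin{proof}
Let $Y_0':=S'\times\Pi\times\P^{d-3}$ and $W':=S'\times\Pi\times\{o\}$, for a point $o\in\A^{d-3}\subset\P^{d-3}$. Let $Y'$ be the blow-up of $Y_0'$ along $m-m_0$ distinct surfaces of the form $S'\times\{\mathrm{pt}\}$, all disjoint from $W'$. By lemma~\ref{lem:basic}(2), restriction $C^*(Y')\to C^*(W')$ is bijective. Thus $(Y',W')$ is a detecting pair, and (1) follows from \eqref{eqn:Kunneth}.

The count used for proposition~\ref{prop:Y}(2) shows that $H^d(Y'_0;\Z)_\tors\cong(\Z/p)^{m_0}$. Each blow-up adds the summand
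\[
\bigoplus_{a=1}^{d-2}H^{d-2a}(S';\Z)=H^3(S';\Z)\oplus H^1(S';\Z)\cong\Z/p.
\]
This proves (2).

For (3), choose a non-empty affine open $U\subset W'$ on which the leading term vanishes, and which misses the projections to $W'$ of the centers of the blow-up. Then $U\times\A^{d-3}$ is a Zariski open subset of $Y'$ that deformation retracts onto $U$. The class vanishes on it by \S\ref{sec:Trunc}(i).

For (4), \eqref{eqn:Kunneth} shows that $C^4_p(Y')$ is generated by the pull-backs of products $u\times\gamma_1\times\gamma_2$, with $u\in H^2(S';D_p)$ and $\gamma_i\in H^1(E_i;\Z)$. The obstructions to lifting $u$ to $\ku^2(S';D_p)$ lie in cohomology groups of $S'$ of degree at least five, and so vanish. Each $\gamma_i$ is pulled back from a circle, and hence lifts to $\ku^1(E_i)$. The product of these lifts is a lift of $u\times\gamma_1\times\gamma_2$.
\end{proof}

\section{The comparison}\label{sec:Comp}
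\begin{thm}\label{thm:main}
Let $p$ be a prime, let $d\ge\max(9,2p+3)$ be odd, and let $g=(e-1)(e-2)/2$ for an integer $e\ge3$. There are smooth projective complex varieties $X$ and $X'$ of dimension $d$, with isomorphic fundamental groups, such that\\
1. $C^i_\ell(X)\cong C^i_\ell(X')$ for all $i$ and all primes $\ell$.\\
2. $J_p(X)=0$.\\
3. $J_p(X')\cong C^4_p(X')\cong(\Z/p)^{4g}$.
\end{thm}

\begin{proof}
Take $(Y,W)$ and $m$ from proposition~\ref{prop:Y}, and take $(Y',W')$ from proposition~\ref{prop:Yprime} with this value of $m$. Choose an even $r$ large enough for theorem~\ref{thm:sections} to apply to both pairs. Let $X$ and $X'$ be the resulting very general hypersurfaces. By theorem~\ref{thm:Lefschetz}, both have fundamental group $\Z/p\times\pi_1(\Pi)$. By theorem~\ref{thm:sections} and lemma~\ref{lem:basic}(3),
\[
C^i(X)\cong C^i(X')\cong
\begin{cases}
(R^*\otimes\Lambda^*)^i&\text{for }i<d,\\
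(\Q/\Z)^r\oplus(\Z/p)^m&\text{for }i=d,\\
0&\text{for }i>d.
\end{cases}
\]
Taking $\ell$-primary parts gives (1). In degree four the group is $R^2\otimes\Lambda^2\cong(\Z/p)^{4g}$.

Assertion (2) follows from lemma~\ref{lem:extend} and proposition~\ref{prop:Y}(3).

For (3), consider the map $J_p(X')\to C^4_p(X')$ given by the leading term. Since $C^4_p(Y')\to C^4_p(X')$ is bijective, our map is surjective by proposition~\ref{prop:Yprime}(4). Suppose that the leading term of $v\in\ku^4(X';D_p)$ is zero in $C^4_p(X')$, and choose $w\in h^4(Y')$ as in lemma~\ref{lem:extend}(1). The leading term of $w$ is zero in $C^4_p(X')$, and hence in $C^4_p(Y')$. By proposition~\ref{prop:Yprime}(3), $w$ is in $N^1$. By lemma~\ref{lem:extend}(2), $v$ is zero in $J_p(X')$. So the map is also injective.
\end{proof}

\begin{cor}\label{cor:main}
Let $p$ be a prime and $n\ge\max(9,2p+3)$. For smooth projective complex varieties of dimension $n$, the fundamental group and the collection of all the groups $C^i_\ell$ do not determine the isomorphism class of $J_p$, or even whether $J_p$ is zero.
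\end{cor}

\begin{proof}
For odd $n$ this is theorem~\ref{thm:main}. For even $n$, apply the theorem with $d=n-1$, which is allowed because $\max(9,2p+3)$ is odd, and multiply both varieties by $\P^1$. This does not change the fundamental group, and it changes neither $C^i_\ell$ nor $J_p$, as these are stable birational invariants \cite[proposition 2.2]{Ershov}.
\end{proof}

\end{document}
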